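# The conformal heat flow of harmonic maps is globally smooth for every positive coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Park's conformal heat flow couples the harmonic map flow on a closed surface to a conformal change of the domain metric, with a coupling constant $b$. Global smoothness was known when $b$ exceeds a constant depending on the target. We prove it for every $b>0$; it fails for $b=0$. The proof rests on a new monotonicity formula, which makes the flow Hölder continuous in time with values in $W^{1,2}$. We also construct global solutions without singular points from arbitrary finite-energy data. Finally, we prove unconditional subconvergence to a harmonic map along every sequence of times tending to infinity.

## 1. Introduction

Let $(\Sigma,g_0)$ be a closed connected Riemannian surface, and let $N\subset\mathbb R^L$ be a closed, isometrically embedded Riemannian manifold. The conformal heat flow of Park [P1] is
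$$f_t=\tau_g(f),\qquad g_t=(2b|df|_g^2-2a)g .$$
Write $g=wg_0$, so that $w=e^{2u}$ in the notation of [P1]. The system becomes
$$wf_t=\tau(f),\qquad w_t=2b|df|^2-2aw,\qquad f(0)=f_0,\quad w(0)=1. \tag{1.1}$$
Here $\tau(f)=\Delta f+A(f)(df,df)$ is the tangential part of $\Delta f$. All operators, balls and norms $\|\cdot\|_p$ refer to $g_0$. We put
$$E(t)=\tfrac12\int_\Sigma|df|^2,\qquad D(t)=\int_\Sigma w|f_t|^2 .$$
Smooth solutions satisfy $E'=-D$.

### Previous results

Let $C_N$ be a bound for the second fundamental form of $N$ and its derivatives.

* In [P1], Park obtained for $f_0\in W^{3,2}$ a global weak solution with at most finitely many singular points, in analogy with Struwe's theorem [St]. The proof assumes $b\ge C_N^2$.
* In [P2], Park proved that no finite-time singularity occurs if $b>2C_N^2+C_N$.
* For the same range of $b$, [P2] treats $t\to\infty$ in two cases. For small energy, $df(t)\to0$. For large energy, $f(t_n)$ converges to a harmonic map away from finitely many points along *some* sequence $t_n\to\infty$, *provided* every point where energy concentrates along a sequence of times is a concentration point for all large times.

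To my knowledge these are the best results for (1.1). Related flows are studied in [P3, P4, Z], and the recent papers [P4, Z] also require a large coupling constant. Largeness of $b$ cannot be arranged by scaling, because rescaling $N$ changes $b$ and the curvature of $N$ by the same factor.

### New results

**Theorem A.** *Let $a\ge0$ and $b>0$ be arbitrary. For every $f_0\in C^\infty(\Sigma,N)$, problem (1.1) has a unique smooth solution on $\Sigma\times[0,\infty)$.*

The condition $b>0$ is sharp. For $b=0$, (1.1) is a time reparametrization of the harmonic map flow, which can blow up in finite time [CDY].

**Theorem B.** *Let $a\ge0$, $b>0$ and $f_0\in W^{1,2}(\Sigma,N)$. Then (1.1) has a global solution such that, for all $p<\infty$,*
$$f\in C([0,\infty);W^{1,2})\cap L^\infty_{\rm loc}((0,\infty);W^{2,p}),\quad f_t\in L^\infty_{\rm loc}((0,\infty);L^p),\quad w\in C([0,\infty);L^p).$$
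*It has no singular points: $f$ and $df$ are locally Hölder continuous on all of $\Sigma\times(0,\infty)$. It loses no energy: $E(t)+\int_0^tD=E(0)$ for all $t$.*

*If $f_0\in W^{2,2}$, the solution is classical for $t>0$, and it is the unique solution with*
$$df\in L^\infty(0,T;L^p),\quad f_t\in L^2(0,T;L^p)\qquad\text{for all }p,T<\infty. \tag{1.2}$$

One cannot ask for $C^\infty$ regularity in Theorem B, even when $f_0\in W^{3,2}$, because $w$ remembers the roughness of the data (Example 5.1). The smoothness assertion of [P1] should therefore be read for smooth $f_0$, which is the case treated in its proof.

**Theorem C.** *Let $a,b>0$, and let $(f,w)$ be the solution of Theorem A.*

1. *The energy equidistributes: $\big\|w(t)-\frac ba|df(t)|^2\big\|_1\to0$ as $t\to\infty$.*
2. *Concentration is slow: $\|w(t)\|_2\le e^{o(\sqrt t)}$. If $t_n\to\infty$ and $\int_{B_{r_n}(x_n)}|df(t_n)|^2\ge c>0$, then $r_n\ge e^{-o(\sqrt{t_n})}$.*
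3. *Every sequence $t_n\to\infty$ has a subsequence along which $f(t_n)$ converges weakly in $W^{1,2}(\Sigma)$ to a smooth harmonic map $f_\infty$. The convergence is strong in $W^{1,2}_{\rm loc}(\Sigma\setminus S)$ for a finite set $S$. At each point of $S$, suitable rescalings of $f(t_n)$ converge weakly to a nonconstant harmonic sphere.*

In particular, if $N$ contains no nonconstant harmonic sphere of energy at most $E(0)$, then $S$ is empty. Part 3 removes both the largeness of $b$ and the concentration hypothesis from the convergence theorem of [P2], and it applies to every sequence of times. We do not claim an energy identity at infinite time, uniqueness of $f_\infty$, or uniqueness of solutions for general $W^{1,2}$ data.

### Method

In [P1, P2], large $b$ gives a favourable sign in the evolution of $\int w|f_t|^p$. For small $b$ that sign is lost. We use instead that $w$ accumulates the past energy density, so that moving the map is costly wherever energy has been present. This gives the monotonicity formula of §3, in which $b$ affects only an exponent.

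## 2. Preliminaries

For $y,z\in N$, the component of $y-z$ normal to $N$ at $y$ is $O(|y-z|^2)$. Hence there is $\kappa>0$ such that
$$|\langle A(y)(\xi,\xi),y-z\rangle|\le\kappa|\xi|^2|y-z|^2\qquad(y,z\in N,\ \xi\in T_yN). \tag{2.1}$$
Throughout, we set
$$\gamma=\min\{1,b/\kappa\}.$$

If $a>0$, put
$$s=\frac{e^{2at}-1}{2a},\qquad \tilde f(s)=f(t),\qquad \tilde w(s)=e^{2at}w(t). \tag{2.2}$$
Then $(f,w)$ solves (1.1) if and only if $(\tilde f,\tilde w)$ solves (1.1) with $a=0$. **Until the end of §5 we therefore take $a=0$**, so that
$$wf_t=\tau(f),\qquad w(t)=1+2b\int_0^t|df|^2\,ds . \tag{2.3}$$
In particular, $w\ge1$ and $w$ is nondecreasing in time.

Short-time existence is proved in [P1]. We include the standard argument, since we need a continuation criterion.

**Lemma 2.1.** *For smooth data $f_0$ and $w_0>0$ there is a unique smooth solution for a short time. A smooth solution on $[0,T)$, $T<\infty$, extends past $T$ if $f$ and $df$ have finite $C^{\alpha,\alpha/2}(\Sigma\times[0,T))$ norms for some $\alpha\in(0,1)$.*

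*Proof.* Let $\Pi\in C_c^\infty(\mathbb R^L,\mathbb R^L)$ agree near $N$ with the nearest point projection. Then $A=-D^2\Pi$ on $TN$. For $T\le1$, let $X_T$ be the space of maps $h:\Sigma\times[0,T]\to\mathbb R^L$ with $h,dh\in C^{\alpha,\alpha/2}$. Given $h$ with $h(0)=f_0$ and $\|h-f_0\|_{X_T}\le1$, solve the linear problem
$$\Big(w_0+2b\int_0^t|dh|^2\Big)f_t-\Delta f=-D^2\Pi(h)(dh,dh),\qquad f(0)=f_0 .$$
By the Schauder estimates, $h\mapsto f$ is bounded and Lipschitz into $C^{2+\alpha,1+\alpha/2}$, uniformly in $T\le 1$. Moreover $\|k\|_{X_T}\le CT^{1/2}\|k\|_{C^{2+\alpha,1+\alpha/2}}$ whenever $k(0)=0$. So $h\mapsto f$ is a contraction for small $T$, which gives local existence and uniqueness.

Suppose that the spatial derivatives of $f$ up to order $j+1$ lie in $C^{\alpha,\alpha/2}$. Then so do those of $w$ and of the right-hand side up to order $j$. Schauder theory then gives the same for $f$ up to order $j+2$. Time derivatives are controlled by the equations. This proves smoothness. Under the hypothesis of the criterion it also gives smooth limits at time $T$, from which we restart.

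Finally, let $\rho=f-\Pi(f)$. While $f$ is near $N$, the vector $(w\partial_t-\Delta)\rho=-D\Pi(f)(wf_t-\Delta f)$ is orthogonal to $\rho$. Thus $(w\partial_t-\Delta)|\rho|^2\le0$, and $f$ stays in $N$ by the maximum principle. ∎

## 3. The monotonicity formula

**Proposition 3.1.** *Let $(f,w)$ be a smooth solution of (2.3) on $[0,T]$. For $s<T$ define*
$$Q(s)=\int_s^T\!\!\int_\Sigma\big(2w(t)-w(s)\big)\,|f_t(t)|^2\,dt .$$
*Then $E(s)-E(T)\le Q(s)\le2\big(E(s)-E(T)\big)$, and*
$$\frac{d}{ds}\,\frac{Q(s)}{(T-s)^\gamma}\le-\gamma\,\frac{\|df(s)-df(T)\|_2^2}{(T-s)^{1+\gamma}} . \tag{3.1}$$

*Proof.* Put
$$J(x,s)=\int_s^T|f_t(x,t)|^2dt,\qquad G(s)=\int_\Sigma w(s)J(s),\qquad P(s)=\int_\Sigma|df(s)|^2J(s).$$
Then $Q=2(E(s)-E(T))-G$. Since $w$ is nondecreasing, $0\le G\le E(s)-E(T)$, which proves the first claim. Also $G'=2bP-D$, so
$$-Q'=D+2bP. \tag{3.2}$$

Let $\phi=f(s)-f(T)$. By Cauchy–Schwarz, $|\phi|^2\le(T-s)J(s)$ pointwise. Test the equation at time $s$ with $\phi$ and use (2.1):
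$$\begin{aligned}
2\big(E(s)-E(T)\big)+\|d\phi\|_2^2&=2\int_\Sigma\langle df(s),d\phi\rangle\\
&=-2\int_\Sigma w\langle f_t,\phi\rangle+2\int_\Sigma\langle A(f)(df,df),\phi\rangle\\
&\le(T-s)D(s)+\frac1{T-s}\int_\Sigma w(s)|\phi|^2+2\kappa\int_\Sigma|df(s)|^2|\phi|^2\\
&\le(T-s)D(s)+G(s)+2\kappa(T-s)P(s).
\end{aligned}$$
Subtract $G$, and use (3.2) together with $\gamma\le1$ and $\gamma\kappa\le b$. This gives
$$\gamma\big(Q+\|d\phi\|_2^2\big)\le\gamma(T-s)(D+2\kappa P)\le-(T-s)Q',$$
which is (3.1). ∎

Testing with a difference of maps and using (2.1) is familiar from the energy convexity arguments of Colding–Minicozzi [CM] and Lin [L]. Those arguments need small energy to control the error term. Here the term $2bP$ in (3.2) controls it, with no smallness assumption.

**Corollary 3.2.** *Let $(f,w)$ be a smooth solution of (2.3). If $0\le t_0<t_1<t_2$ and $t_2-t_1\le t_1-t_0$, then*
$$E(t_1)-E(t_2)+\|df(t_1)-df(t_2)\|_2^2\le\frac{34}\gamma\Big(\frac{t_2-t_1}{t_1-t_0}\Big)^\gamma\big(E(t_0)-E(t_2)\big). \tag{3.3}$$

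*Proof.* Let $h=t_2-t_1$ and $\Lambda=2(E(t_0)-E(t_2))(t_1-t_0)^{-\gamma}$. For both $T=t_1$ and $T=t_2$ we have $Q(t_0)(T-t_0)^{-\gamma}\le\Lambda$. Integrating (3.1) gives $E(t_1)-E(t_2)\le\Lambda h^\gamma$, and also
$$\int_{t_1-h}^{t_1}\|df(s)-df(t_i)\|_2^2\,ds\le\gamma^{-1}\Lambda(2h)^{1+\gamma}\qquad(i=1,2).$$
Average the inequality $\|df(t_1)-df(t_2)\|_2^2\le2\sum_i\|df(s)-df(t_i)\|_2^2$ over $s\in[t_1-h,t_1]$. The result is $\|df(t_1)-df(t_2)\|_2^2\le16\gamma^{-1}\Lambda h^\gamma$. ∎

## 4. Regularity and the proof of Theorem A

Corollary 3.2 excludes energy concentration in finite time. The $\varepsilon$-regularity theory of [P1] also assumes that $b$ is large, so we need a replacement for it.

We measure concentration by $\|(|df|-K)_+\|_2$. For fixed $K$, this is a $1$-Lipschitz function of $df\in L^2$.

**Lemma 4.1.** *For $1<q<\infty$ there are $\varepsilon_q,C_q>0$, depending only on $q,\Sigma,N$, with the following property. If a smooth solution of $wf_t=\tau(f)$ satisfies $\|(|df|-K)_+\|_2\le\varepsilon_q$ at some time, then at that time*
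$$\|df\|_{2q}^2\le C_q\big(\|w\|_q\,D+K^{2-2/q}E^{1+1/q}\big). \tag{4.1}$$

*Proof.* Define $m\in(1,2)$ by $\frac1m=\frac12+\frac1{2q}$. The Sobolev and Calderón–Zygmund inequalities give
$$\|df\|_{2q}\le C\|\Delta f\|_m\le C\|\tau(f)\|_m+C\big\||df|^2\big\|_m .$$
Since $\tau(f)=w^{1/2}\cdot w^{1/2}f_t$, Hölder's inequality gives $\|\tau(f)\|_m^2\le\|w\|_qD$. Writing $|df|=(|df|-K)_++\min\{|df|,K\}$, we also get
$$\big\||df|^2\big\|_m\le\varepsilon_q\|df\|_{2q}+\|df\|_2\,\|\min\{|df|,K\}\|_{2q}\le\varepsilon_q\|df\|_{2q}+K^{1-1/q}\|df\|_2^{1+1/q}.$$
For small $\varepsilon_q$ the first term can be absorbed. ∎

**Proposition 4.2.** *Let $\mathcal F$ be a family of smooth solutions of (2.3) on $[0,T)$, $T<\infty$, such that*
$$\lim_{K\to\infty}\ \sup_{\mathcal F}\ \sup_{t<T}\|(|df(t)|-K)_+\|_2=0. \tag{4.2}$$
*Then for every $p<\infty$ and $\sigma\in(0,T)$, the quantities*
$$\sup_{0\le t<T}\|w\|_p,\qquad \sup_{\sigma\le t<T}\big(\|f\|_{W^{2,p}}+\|f_t\|_p\big)$$
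*are bounded on $\mathcal F$. So are the $C^{\alpha,\alpha/2}(\Sigma\times[\sigma,T))$ norms of $f$ and $df$, for some $\alpha>0$.*

*Proof.* All constants below are uniform on $\mathcal F$. By (4.2), $E(0)\le C$.

**Step 1: the conformal factor.** Fix $q\in(1,\infty)$, and choose $K$ so that Lemma 4.1 applies at all times. Then
$$\|w(t)\|_q\le C+2b\int_0^t\|df\|_{2q}^2\le C+C\int_0^tD\,\|w\|_q .$$
Since $\int_0^TD\le E(0)$, Gronwall's inequality and (4.1) give
$$\|w\|_q\le C,\qquad\|df\|_{2q}^2\le C(1+D)\qquad\text{on }[0,T), \tag{4.3}$$
where $C$ depends on $q$.

**Step 2: a differential inequality.** Let $v=f_t$. As in [P1], consider $D_p=\int_\Sigma w|v|^p$ for even $p\ge2$. Differentiating $wv=\tau(f)$ covariantly in $t$ gives
$$w\nabla_tv+2b|df|^2v=\Delta^fv+\sum_iR^N(v,df(e_i))df(e_i),$$
where $\Delta^f$ is the connection Laplacian of $f^*TN$. Put $z=|v|^{p/2}$. Integration by parts and Kato's inequality give
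$$\begin{aligned}D_p'&\le-p(p-1)\int|v|^{p-2}\big|d|v|\big|^2+\big(Cp-2b(p-1)\big)\int|df|^2|v|^p\\&\le-2\|dz\|_2^2+Cp\int|df|^2z^2 .\end{aligned}$$
Let $q'=q/(q-1)$. By the Hölder and Gagliardo–Nirenberg inequalities,
$$\int|df|^2z^2\le\|df\|_{2q}^2\|z\|_{2q'}^2\le C\|df\|_{2q}^2\,\|z\|_2^{2/q'}\|z\|_{W^{1,2}}^{2/q}.$$
Now use Young's inequality, (4.3), and $\|z\|_2^2\le D_p$. For every $q\in(1,\infty)$ we obtain
$$D_p'+\|z\|_{W^{1,2}}^2\le C_{p,q}(1+D)^{q'}D_p . \tag{4.4}$$

**Step 3: $D$ is bounded on $[\sigma,T)$.** Fix $q>1/\gamma$ and put $y=1+D$. By (4.4) with $p=2$,
$$(y^{-q'})'\ge-C. \tag{4.5}$$
Let $t\in[\sigma,T)$ and $h=y(t)^{-q'}\le1$. We need a lower bound for $h$, so we may assume $h\le\sigma/2$.

By (4.5), $y^{-q'}\le Ch$ on $[t-h,t]$. Thus $y\ge c\,h^{-1/q'}$ on that interval. Corollary 3.2 with $t_0=0$ now gives
$$c\,h^{1/q}\le\int_{t-h}^ty=h+E(t-h)-E(t)\le C_\sigma h^\gamma .$$
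Since $1/q<\gamma$, this bounds $h$ from below.

**Step 4: higher integrability.** We show by induction that for $p=2,4,8,\dots$, the function $D_p$ is bounded on $[\sigma,T)$ for every $\sigma\in(0,T)$. The case $p=2$ is Step 3.

Assume the claim for $p$. Integrating (4.4) over $[\sigma/2,\sigma]$, we find a time $s$ in that interval with $\|z(s)\|_{W^{1,2}}\le C$. Hence
$$D_{2p}(s)\le\|w(s)\|_2\|z(s)\|_8^4\le C.$$
By (4.4) and Step 3, $D_{2p}'\le CD_{2p}$ on $[s,T)$. This completes the induction.

Since $w\ge1$, the norm $\|f_t\|_p$ is bounded on $[\sigma,T)$ for every $p<\infty$. By (4.3), the same holds for $\Delta f=wf_t-A(f)(df,df)$, and hence for $\|f\|_{W^{2,p}}$. In particular, $f(t)$ is bounded in $C^{1,1/2}(\Sigma)$ and is Lipschitz in $t$ with values in $L^2$. By interpolation it is Hölder in $t$ with values in $C^1$. This gives the last assertion. ∎

**Proof of Theorem A.** Suppose the maximal smooth solution exists on $[0,T)$ with $T<\infty$. By Corollary 3.2 with $t_0=0$, $df(t)$ converges in $L^2$ as $t\uparrow T$. So $\{df(t):t<T\}$ is precompact in $L^2$, and (4.2) holds for this solution. By Proposition 4.2 and Lemma 2.1, the solution extends past $T$. This is a contradiction. Uniqueness follows from Lemma 2.1. ∎

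## 5. Finite-energy data

**Proof of Theorem B.** Smooth maps are dense in $W^{1,2}(\Sigma,N)$ [ScU]. Choose smooth $f_{0,n}\to f_0$ in $W^{1,2}$, and let $(f_n,w_n)$ be the global smooth solutions. Since $w_n\ge1$,
$$\|f_n(t)-f_n(s)\|_2^2\le C|t-s|. \tag{5.1}$$

**Step 1: the maps $f_n:[0,\infty)\to W^{1,2}$ are equicontinuous.** At positive times this follows from (3.3) and (5.1).

If it failed at $t=0$, there would be $t_k\to0$ and $n_k\to\infty$ with $\|f_{n_k}(t_k)-f_{0,n_k}\|_{W^{1,2}}\ge c>0$. By (5.1), $f_{n_k}(t_k)\to f_0$ in $L^2$. By monotonicity of the energy, $\limsup\|df_{n_k}(t_k)\|_2\le\|df_0\|_2$. So $f_{n_k}(t_k)\to f_0$ strongly in $W^{1,2}$, a contradiction.

**Step 2: (4.2) holds for every $T$.** Let $I$ be the set of times $t$ at which $\{|df_n(t)|^2\}_n$ is uniformly integrable. It contains $0$, and it is closed by Step 1.

Suppose $[0,t_1]\subset I$. By Step 1 and compactness of $[0,t_1]$, there are $K$ and $t_2>t_1$ such that
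$$\|(|df_n(t)|-K)_+\|_2\le\varepsilon_2\qquad\text{for all $n$ and all }t\le t_2 .$$
This is all that the proof of (4.3) requires when $q=2$. Hence $\int_0^{t_2}\|df_n\|_4^2\le C$. So for each $t\le t_2$ and each small $\delta>0$, there are times $s_n$ with $|s_n-t|\le\delta$ and $\|df_n(s_n)\|_4^2\le C/\delta$. By Step 1, $t\in I$.

It follows that $I=[0,\infty)$. Step 1 and compactness of $[0,T]$ now give (4.2).

**Step 3: the limit.** By Proposition 4.2 and the Arzelà–Ascoli theorem, a subsequence of $f_n$ converges in $C([0,T];W^{1,2})$ for every $T$. By (2.3), $w_n$ then converges in $C([0,T];L^1)$. By interpolation, it converges in $C([0,T];L^p)$ for all $p<\infty$.

The bounds of Proposition 4.2 pass to the limit $(f,w)$, which solves (2.3) almost everywhere. These bounds justify $E'=-D$ for $t>0$. Continuity at $t=0$ gives $E(t)+\int_0^tD=E(0)$.

**Step 4: $W^{2,2}$ data.** By mollifying and projecting, choose $f_{0,n}\to f_0$ in $W^{2,2}$. Then the initial values of $D$ are bounded. By (4.5), $D$ stays bounded for a uniform short time, and hence on every $[0,T]$ by Proposition 4.2. Now (4.3), and (4.4) with $p=2$, give (1.2).

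The equation then yields $f\in L^2(0,T;W^{2,p})$, and so $w_t=2b|df|^2\in L^2(0,T;W^{1,p})$, for all $p<\infty$. Thus $w$ is Hölder continuous. By Schauder theory the solution is classical for $t>0$.

**Step 5: uniqueness.** Let $(f_1,w_1)$ and $(f_2,w_2)$ be two solutions satisfying (1.2) with the same data, and let $\phi=f_1-f_2$. Subtract the equations, test with $\phi$, and use (2.1):
$$\frac12\frac d{dt}\int w_1|\phi|^2+\|d\phi\|_2^2\le(b+\kappa)\int\big(|df_1|^2+|df_2|^2\big)|\phi|^2+\int|w_1-w_2|\,|\partial_tf_2|\,|\phi| .$$
Put $Z=\int w_1|\phi|^2+\int_0^t\|d\phi\|_2^2$. By (2.3) and (1.2),
$$\|w_1-w_2\|_{4/3}\le C\int_0^t\|d\phi\|_2\le CZ^{1/2}.$$
So the right-hand side is at most $C\|\phi\|_4^2+CZ^{1/2}\|\partial_tf_2\|_8\|\phi\|_8$. We have $\|\phi\|_4^2\le C\|\phi\|_2\|\phi\|_{W^{1,2}}$ and $\|\phi\|_8\le C\|\phi\|_{W^{1,2}}$. Young's inequality therefore gives
$$Z'\le C\big(1+\|\partial_tf_2\|_8^2\big)Z.$$
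Since $Z(0)=0$, we conclude that $Z\equiv0$. ∎

**Example 5.1 ($W^{3,2}$ data need not become smooth).** Let $\Sigma=S^1\times S^1$ be flat, $N=S^1$, and $f_0=e^{i\theta_0(x)}$. Choose $\theta_0\in H^3(S^1)$ with $(\theta_0')^2\notin C^2$. The solution of Theorem B is $f=e^{i\theta(x,t)}$, where $w\theta_t=\theta_{xx}$ and $w_t=2b\theta_x^2$.

As long as $\|w-1\|_{H^3}\le1$, integration by parts and the product rule give, for the smooth approximations,
$$\frac d{dt}\|\partial_x^k\theta\|_2^2+c\|\partial_x^{k+1}\theta\|_2^2\le C\|\partial_x^k\theta\|_2^2\quad(k=3,4),\qquad\|w_t\|_{H^3}\le C\|\partial_x^3\theta\|_2\|\partial_x^4\theta\|_2 .$$
So on a short interval $[0,T_0]$ we have $\theta_x\in L^\infty H^2\cap L^2H^3$ and $t^{1/2}\theta_x\in L^2H^4$. Since $\|h\|_{C^3}^2\le C\|h\|_{H^3}\|h\|_{H^4}$, it follows that
$$\theta_x\in L^\infty C^1\cap L^2C^2\cap L^1C^3,\qquad w\in L^\infty C^3 .$$
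The equations imply
$$\partial_t\Big(\frac{w_{xx}}{2b}-w\theta_x^2\Big)=2\theta_{xx}^2-2b\theta_x^4+\frac{2w_x\theta_x\theta_{xx}}{w},$$
and the right-hand side lies in $L^1(0,T_0;C^2)$. If $(f,w)$ were smooth at some time $T\in(0,T_0]$, integrating from $0$ to $T$ would give $(\theta_0')^2\in C^2$. So the solution is not smooth at any such time.

## 6. Infinite time: proof of Theorem C

We return to (1.1) with $a>0$. For $t\ge t_1\ge 0$,
$$w(t)=e^{-2a(t-t_1)}w(t_1)+2b\int_{t_1}^te^{-2a(t-s)}|df(s)|^2ds . \tag{6.1}$$

For integers $j\ge1$, let
$$\eta_j=\sup_{t,t'\in[j,j+2]}\|df(t)-df(t')\|_2 .$$
Apply Corollary 3.2 in the time variable (2.2), at the times corresponding to $t_0=j-1$ and $j\le t_1<t_2\le j+2$. The ratio in (3.3) is at most $(e^{2a(t_2-t_1)}-1)/(1-e^{-2a})$. This is at most $1$ when $t_2-t_1\le c(a)$. Subdividing $[j,j+2]$ gives $\eta_j^2\le C(E(j-1)-E(j+2))$. Hence
$$\sum_j\eta_j^2<\infty,\qquad\lim_{t\to\infty}\ \sup_{|t'-t|\le R}\|df(t)-df(t')\|_2=0\quad\text{for every }R. \tag{6.2}$$

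### 6.1. Proof of part 1

By (6.1) with $t_1=0$,
$$\Big\|w(t)-\frac ba|df(t)|^2\Big\|_1\le Ce^{-2at}+C\int_0^te^{-2a\sigma}\|df(t-\sigma)-df(t)\|_2\,d\sigma .$$
The right-hand side tends to $0$ by (6.2) and dominated convergence. ∎

In particular $\|w\|_1$ is bounded, and so
$$\|\tau(f)\|_1^2\le\|w\|_1D\le CD. \tag{6.3}$$

### 6.2. Proof of part 2

Let $K_j$ be the least $K\ge1$ such that $\|(|df(t)|-K)_+\|_2\le\varepsilon_2$ for all $t\le j+1$. On $[0,j+1]$, Lemma 4.1 gives
$$\|df\|_4^2\le C(\|w\|_2D+K_j),\qquad\frac d{dt}\|w\|_2\le(CD-2a)\|w\|_2+CK_j .$$
Since $\int_0^\infty D\le E(0)$, it follows that $\|w\|_2\le CK_j$ on $[0,j+1]$, with $C$ independent of $j$.

Choose $s\in[j,j+1]$ with $D(s)\le E(0)$, and put $h=|df(s)|$. Then $\|h\|_4^2\le CK_j$. The function $\psi(K)=\|(h-K)_+\|_2$ satisfies $\psi(K_j)\le\varepsilon_2$. Where $\psi>0$, Hölder's inequality gives
$$-\psi\psi'=\|(h-K)_+\|_1\ge\psi^3/\|h\|_4^2 .$$
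Thus $-\psi'\ge c/K_j$ wherever $\psi\ge\varepsilon_2/2$.

For large $j$ we have $\eta_j\le\varepsilon_2/2$, and therefore $\psi\big((1+\eta_j/c)K_j\big)\le\varepsilon_2-\eta_j$. By the definition of $\eta_j$, this implies
$$K_{j+1}\le(1+\eta_j/c)K_j .$$
So $\log K_j\le C+C\sum_{i\le j}\eta_i$. This is $o(\sqrt j)$, because $\sum\eta_i^2<\infty$. The bound on $\|w\|_2$ follows.

If $B_{r_n}(x_n)$ carries a fixed amount of the energy of $f(t_n)$, then part 1 gives $0<c'\le\int_{B_{r_n}(x_n)}w(t_n)\le Cr_n\|w(t_n)\|_2$ for large $n$. This proves the bound on $r_n$. ∎

### 6.3. Three lemmas

The $L^1$ bound (6.3) is too weak to give strong convergence. We improve it by bounding $w$ at the local regularity scale of $f$. Define the Morrey quantity
$$\Theta(h;x,r)=\sup\Big\{\rho^{-1}\int_{B_\rho(y)}|dh|\ :\ d(x,y)+\rho\le r\Big\}.$$
Fix $r_0>0$ small enough that balls of radius at most $r_0$ are uniformly comparable to Euclidean discs. For $r\le r_0$, Cauchy–Schwarz gives
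$$|\Theta(h;x,r)-\Theta(h';x,r)|\le C\|dh-dh'\|_2. \tag{6.4}$$

The first lemma is an $\varepsilon$-regularity statement of standard type. It uses the maximal function interpolation of Hedberg and Adams (see [Ad]).

**Lemma 6.1.** *There are $\varepsilon_*,C>0$ such that if $h:\Sigma\to N$ is smooth, $r\le r_0$ and $\Theta(h;x,r)\le2\varepsilon_*$, then*
$$\|\nabla^2h\|_{L^{4/3}(B_{r/2}(x))}+\|dh\|_{L^4(B_{r/2}(x))}\le C\big(\|\tau(h)\|_{L^{4/3}(B_r(x))}+r^{-1/2}\big).$$
*The same holds for maps on $\mathbb R^2$, for every $r>0$.*

*Proof.* Call $B=B_\rho(y)$ admissible if $d(x,y)+4\rho\le r$. For such $B$, let $\mathcal M$ be the maximal function of $1_{3B}|\nabla^2h|$. For $z\in2B$ and $0<\sigma\le\rho$, the Poincaré inequality on the balls $B_{2^{-k}\sigma}(z)$ gives
$$|dh|(z)\le C\sigma\mathcal M(z)+C\varepsilon_*/\sigma .$$
Optimizing in $\sigma$ yields $|dh|^2\le C\varepsilon_*\mathcal M+C\rho^{-2}$ on $2B$.

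The interior elliptic estimate and the Sobolev–Poincaré inequality give
$$\|\nabla^2h\|_{L^{4/3}(B)}\le C\|\Delta h\|_{L^{4/3}(2B)}+C\rho^{-3/2}\|dh\|_{L^1(2B)} .$$
Using $|\Delta h|\le|\tau(h)|+C|dh|^2$ and the maximal theorem, we obtain
$$\|\nabla^2h\|_{L^{4/3}(B)}\le C\varepsilon_*\|\nabla^2h\|_{L^{4/3}(3B)}+C\|\tau(h)\|_{L^{4/3}(B_r(x))}+C\rho^{-1/2}.$$

Let $X<\infty$ be the supremum of $\rho^{1/2}\|\nabla^2h\|_{L^{4/3}(B)}$ over admissible balls. The ball $3B$ is covered by boundedly many admissible balls of radius $\rho/4$. Therefore
$$X\le C\varepsilon_*X+Cr^{1/2}\|\tau(h)\|_{L^{4/3}(B_r(x))}+C .$$
For small $\varepsilon_*$ the first term can be absorbed. To finish, cover $B_{r/2}(x)$ by boundedly many admissible balls of radius $r/8$ and apply the Sobolev inequality. ∎

The next lemma adapts the weak compactness argument of Rivière [R]. We use his Theorem I.4, in the following form. Suppose $\Omega$ is an $\mathfrak{so}(L)$-valued vector field on a disc with sufficiently small $L^2$ norm. Then there are matrix fields $U,V$ with
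$$\nabla U-U\Omega=\nabla^\perp V,$$
where $U$ and $U^{-1}$ are bounded in $L^\infty\cap W^{1,2}$ and $V$ is bounded in $W^{1,2}$, uniformly in $\Omega$.

**Lemma 6.2.** *Let $t_n\to\infty$, let $B\subset\mathbb R^2$ be a disc, and let $\varphi_n:B\to\Sigma$ be conformal embeddings. Suppose $h_n=f(t_n)\circ\varphi_n\rightharpoonup h$ in $W^{1,2}(B)$. Then $h$ is a smooth harmonic map, and $dh_n\to dh$ in $L^1_{\rm loc}(B)$.*

*Proof.* Choose $t_n'\in[t_n,t_n+1]$ with $D(t_n')\to0$, and put $k_n=f(t_n')\circ\varphi_n$. By conformal invariance, (6.2) and (6.3),
$$\|dh_n-dk_n\|_2\to0,\qquad\|\tau(k_n)\|_1\to0 .$$
In particular, $\Delta k_n$ is bounded in $L^1$, so $dk_n$ is precompact in $L^1_{\rm loc}$. This proves the second assertion.

Along a subsequence, $k_n\rightharpoonup h+e$ for a constant vector $e$. By (6.1), $w(t)\ge e^{-2a}w(t_n)$ on $[t_n,t_n+1]$. Hence
$$\int_\Sigma w(t_n)|f(t_n)-f(t_n')|^2\le e^{2a}\int_{t_n}^{t_n+1}D\to0 .$$
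By part 1, $\int_B|dh_n|^2|h_n-k_n|^2\to0$. Fatou's lemma gives $|e|^2\int_B|dh|^2=0$. If $h$ is constant there is nothing left to prove. So we may assume $e=0$, that is, $k_n\rightharpoonup h$.

Let $\nu_n$ be the orthogonal projection onto the normal space of $N$ at $k_n$. Put $\Omega_n=\nu_n\nabla\nu_n-(\nabla\nu_n)\nu_n$. This field is antisymmetric, $|\Omega_n|\le C|dk_n|$, and
$$\tau(k_n)=\Delta k_n+\Omega_n\cdot\nabla k_n .$$
Moreover, $\Omega_n$ converges weakly in $L^2$ to the corresponding field $\Omega$ of $h$.

Pass to a subsequence along which $|dk_n|^2dx$ converges as a measure. Then every point outside a finite set has a disc neighbourhood on which Rivière's theorem applies for large $n$. On such a disc,
$$\operatorname{div}(U_n\nabla k_n+V_n\nabla^\perp k_n)=U_n\tau(k_n)\to0\quad\text{in }L^1 .$$
The fields $U_n,U_n^{-1},V_n$ subconverge weakly in $W^{1,2}$ and strongly in $L^2$. In the limit,
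$$\nabla U-U\Omega=\nabla^\perp V,\qquad \operatorname{div}(U\nabla h+V\nabla^\perp h)=0 .$$
Thus $\operatorname{div}(U\nabla h)=(\nabla U-U\Omega)\cdot\nabla h$. Multiplying by $U^{-1}\in L^\infty\cap W^{1,2}$ gives $\Delta h+\Omega\cdot\nabla h=0$.

Points have zero capacity, so $h$ is weakly harmonic on $B$. Weakly harmonic maps from surfaces are smooth [H]. ∎

We record a consequence. Suppose that
$$t_n\to\infty,\quad y_n\to y,\quad\rho_n\to0,\quad\rho_n^{-1}\int_{B_{\rho_n}(y_n)}|df(t_n)|>\varepsilon_* . \tag{6.5}$$
Take isothermal coordinates in which $g_0$ is Euclidean at $y$. By Lemma 6.2, the maps $z\mapsto f(y_n+\rho_nz,t_n)$ subconverge to a harmonic map $\omega:\mathbb R^2\to N$ of energy at most $E(0)$. The convergence is weak in $W^{1,2}_{\rm loc}$ and strong in $W^{1,1}_{\rm loc}$. Hence $\int_{B_1}|d\omega|\ge\varepsilon_*$, and $\omega$ is nonconstant. By removal of singularities [SaU], $\omega$ extends to a harmonic sphere.

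**Lemma 6.3.** *There are $\zeta\in(0,1)$ and $t_*$ such that, for all $t\ge t_*$, $x\in\Sigma$ and $r\le r_0$,*
$$\Theta(f(t);x,r)\le2\varepsilon_*\quad\Longrightarrow\quad\Theta(f(t);x,\zeta r)\le\varepsilon_* .$$

*Proof.* Otherwise there are sequences satisfying (6.5), together with $x_n$ and $r_n$, such that
$$\Theta(f(t_n);x_n,r_n)\le2\varepsilon_*,\qquad \big(d(x_n,y_n)+\rho_n\big)/r_n\to0 .$$
The limit $\omega$ then satisfies $\Theta(\omega;0,r)\le2\varepsilon_*$ for every $r$. Lemma 6.1 gives $\|d\omega\|_{L^4(B_{r/2})}\le Cr^{-1/2}$ for every $r$. So $\omega$ is constant, a contradiction. ∎

### 6.4. Proof of part 3

**The regularity scale.** Define
$$\lambda_t(x)=\max\{r\le r_0:\Theta(f(t);x,r)\le\varepsilon_*\}.$$
The function $\lambda_t$ is positive and $1$-Lipschitz on $\Sigma$. By (6.2), (6.4) and Lemma 6.3, for every $R$ there is $t_R$ such that
$$\zeta\lambda_t\le\lambda_{t'}\le\zeta^{-1}\lambda_t\qquad(t,t'\ge t_R,\ |t-t'|\le R). \tag{6.6}$$
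The important point is that $\zeta$ does not depend on $R$.

For functions $h$ on $\Sigma$, define the norm
$$[h]_t=\sup_{x\in\Sigma}\ \lambda_t(x)\,\|h\|_{L^2(B_{\lambda_t(x)/2}(x))}.$$
On $B_{\lambda_t(x)/2}(x)$, the function $\lambda_t$ lies between $\frac12\lambda_t(x)$ and $\frac32\lambda_t(x)$. Covering this ball by smaller balls gives two facts:

* Replacing the radius $\lambda_t/2$ by $\lambda_t/4$ gives a uniformly equivalent norm.
* Under (6.6), $[h]_t\le C_*[h]_{t'}$, where $C_*$ depends only on $\zeta$ and $\Sigma$.

**A uniform bound for $w$.** Let $M(t)=[w(t)]_t$. This function is bounded on bounded time intervals. On any ball $B$,
$$\|\tau(f)\|_{L^{4/3}(B)}^2\le\|w\|_{L^2(B)}D. \tag{6.7}$$
So Lemma 6.1 with $r=\lambda_t(x)/2$ gives
$$\big[\,|df(t)|^2\big]_t\le C\big(M(t)D(t)+1\big).$$

Fix $R$ with $C_*e^{-2aR}\le\frac14$. For $t_1\ge t_R$, let $\overline M=\sup_{[t_1,t_1+R]}M$. Taking the norm $[\,\cdot\,]_t$ in (6.1) gives
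$$M(t)\le C_*e^{-2a(t-t_1)}M(t_1)+C\,\overline M\int_{t_1}^\infty D+C\qquad(t_1\le t\le t_1+R).$$
The integral tends to $0$ as $t_1\to\infty$. For large $t_1$ we therefore obtain first $\overline M\le2C_*M(t_1)+C$, and then $M(t_1+R)\le\frac12M(t_1)+C$. Iterating these two inequalities gives
$$\sup_{t\ge0}M(t)<\infty. \tag{6.8}$$

**Convergence.** Given $t_n\to\infty$, pass to a subsequence such that $f(t_n)\rightharpoonup f_\infty$ in $W^{1,2}$ and $\lambda_{t_n}\to\lambda_\infty$ uniformly. By Lemma 6.2, $f_\infty$ is smooth and harmonic. Let $S=\{\lambda_\infty=0\}$.

If $x\in S$, then $\Theta(f(t_n);x,2\lambda_{t_n}(x))>\varepsilon_*$ for large $n$. So (6.5) holds for some balls shrinking to $x$. By Cauchy–Schwarz, these balls carry energy at least $c\varepsilon_*^2$, and hence $S$ is finite. As shown after (6.5), a further subsequence produces a nonconstant harmonic sphere at each point of $S$.

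If $x\notin S$, choose $t_n'\in[t_n,t_n+1]$ with $D(t_n')\to0$. By (6.6), $\lambda_{t_n'}(x)$ is bounded away from $0$. By (6.7), (6.8) and Lemma 6.1, $f(t_n')$ is bounded in $W^{2,4/3}$ on a fixed ball about $x$. Hence $df(t_n')$ is precompact in $L^2$ on that ball, and so is $df(t_n)$ by (6.2). Therefore $f(t_n)\to f_\infty$ strongly in $W^{1,2}$ near $x$. ∎
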